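\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Wigner's law for polynomial character matrices]{Moments and Wigner's law for polynomial character matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

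\subjclass[2020]{11L40, 11T24, 60B20, 05C50, 14F20}
\keywords{character sum, moment, equidistribution, semicircle law, Paley graph, vanishing cycle}

\begin{abstract}
Let $f$ be a fixed polynomial in two variables and $\chi$ a non-trivial character mod $p$. If $f$ is homogeneous, the singular values of the matrix $(\chi(f(x,y)))$ are moduli of character sums, and obey an arcsine or Sato--Tate law. We determine their distribution when $f$ is not homogeneous, where no formula for them is available. Suppose that $f$ has degree at least three and that the ratios of the roots of its leading form are multiplicatively independent. We prove that either $f$ is a translate of its leading form, or the singular values obey the quarter-circle law of a matrix with independent entries. For symmetric $f$ we obtain Wigner's semicircle law for the associated Paley-type graphs. The proof computes the top cohomology of the cyclic character sums of every length.
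\end{abstract}

\maketitle

\section{Introduction and the main results}

\subsection{Notation and conventions}
The letter $p$ denotes an odd prime.
\begin{itemize}
\item Multiplicative characters mod $p$ are extended by $\chi(0)=0$, and $\phi$ is the Legendre symbol.
\item For even $k$ we let $c_k=\frac{1}{k/2+1}\binom{k}{k/2}$, a Catalan number. For odd $k$ we let $c_k=0$. These are the moments of the semicircle measure $\frac1{2\pi}\sqrt{4-t^2}\,\ud t$ on $[-2,2]$.
\item We consider polynomials $f(x,y)$ of total degree $d\geqslant2$ whose leading form is
\[
a_*\prod_{1\leqslant n\leqslant d}(y-\lambda_nx),\qquad a_*\lambda_1\cdots\lambda_d\neq0.
\]
The complex numbers $\lambda_n$ are called the \emph{slopes} of $f$.
\end{itemize}

\subsection{Backgrounds}
Xi \cite{Xi21} evaluated all moments of
\[
K(\chi)=\frac1{\sqrt p}\sum_{a\in\bF_p^\times}\chi(a+a^{-1})=\frac1{\sqrt p}\sum_{b\in\bF_p}\chi(b)\phi(b^2-4)\qquad(\chi\neq1),
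\]
and deduced an arcsine law for $|K(\chi)|$ over the even characters. By the second expression, these sums are eigenvalues of the matrix $p^{-1/2}(\phi(x^2-4y^2))$ indexed by $\bF_p^\times$. His theorem is therefore one case of a general problem: to describe the spectrum of
\[
A=A_{f,\chi}=\frac1{\sqrt p}\big(\chi(f(x,y))\big)_{x,y\in\bF_p}
\]
for a fixed $f\in\bZ[x,y]$ as $p\to+\infty$. This matrix governs the bilinear character sums with argument $f$. It also governs the Paley-type graphs defined by $f$, whose quasi-randomness was studied by Kim, Yip and Yoo \cite{KYY24}.

The problem is well understood when a group is present. If $f$ is homogeneous, then $A$ is essentially a convolution on $\bF_p^\times$, and the theory of Katz \cite{Ka12} describes its spectrum by traces in a compact Lie group. Forey, Fres\'an and Kowalski \cite{FFK21} extended this theory to all commutative algebraic groups. Together with Wigderson \cite{FFKW25}, they constructed graphs with semicircular spectrum by arranging that the eigenvalues are exponential sums with monodromy group $\mathrm{SU}_2$. Kunisky \cite{Ku23} studied the related cyclic sums formed from the kernel $\phi(x-y)$.

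For a general $f$ there is no such group, and one expects $A$ to resemble a matrix with independent entries, as in Wigner's theorem \cite{Wi55}. However, a polynomial of degree $d$ has only $O(d^2)$ coefficients. Averaging over $f$ therefore gives direct access to only finitely many moments. To our knowledge, the limiting law had not been determined even for a random polynomial of a fixed degree $d\geqslant3$. We determine it for individual polynomials, under explicit conditions.

\subsection{Equidistributions}
We say that $f\in\bC[x,y]$ is of \emph{type I} if
\begin{itemize}
\item $\lambda_2/\lambda_1,\dots,\lambda_d/\lambda_1$ are multiplicatively independent;
\item when $d\geqslant3$, no translate $f(x+a,y+b)$ with $a,b\in\bC$ is homogeneous.
\end{itemize}

\begin{theorem}\label{thm:quarter}
Let $f\in\bZ[x,y]$ be of type I. For each $p$, choose any non-trivial character $\chi$ mod $p$. As $p\to+\infty$, the singular values of $A_{f,\chi}$ become equidistributed with respect to the measure $\frac1\pi\sqrt{4-t^2}\,\ud t$ on $[0,2]$.
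\end{theorem}

The first condition is the typical one. For instance, it holds if the Galois group is doubly transitive on the $d$ slopes and some ratio of slopes is not a root of unity. Indeed, the relations among the ratios then span a proper subrepresentation of an irreducible representation.

The second condition cannot be dropped. For homogeneous $f$ with such slopes and $\chi^d\neq1$, the law is that of $|\tr g|$ with $g\in\mathrm U_d$ (see \cite[Chapter 17]{Ka12}). For $d\geqslant3$ its sixth moment is $6$, whereas $c_6=5$. Theorem \ref{thm:quarter} is thus a dichotomy: every perturbation by terms of lower degree, other than a translation, turns the Sato--Tate law into the random matrix law. An example is
\[
f=(x+2y)(x+3y)(x+5y)+1.
\]

The slopes of a symmetric polynomial come in reciprocal pairs, so this case needs its own definition. We say that $f$ is of \emph{type II} if $f(x,y)=f(y,x)$, $d$ is even, and
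\begin{itemize}
\item the slopes are $\lambda_1^{\pm1},\dots,\lambda_{d/2}^{\pm1}$, with $\lambda_1,\dots,\lambda_{d/2}$ multiplicatively independent;
\item when $d\geqslant4$, there are no $a,c\in\bC$ for which
\begin{equation}\label{eq:exception}
f(x+a,y+a)=a_*\prod_{n\leqslant d/2}\big(x^2+y^2-(\lambda_n+\lambda_n^{-1})xy+c(\lambda_n-\lambda_n^{-1})^2\big).
\end{equation}
\end{itemize}
For both types, the second condition is automatic if $f$ is irreducible over $\bC$.

\begin{theorem}\label{thm:semi}
Let $f\in\bZ[x,y]$ be of type II. As $p\to+\infty$, the eigenvalues of $A_{f,\phi}$ become equidistributed with respect to the measure $\frac1{2\pi}\sqrt{4-t^2}\,\ud t$ on $[-2,2]$.
\end{theorem}

\begin{corollary}\label{coro:graph}
Let $f\in\bZ[x,y]$ be of type II, for example
\[
f=(x+2y)(2x+y)(x+3y)(3x+y)+1.
\]
Join distinct $x,y\in\bF_p$ when $f(x,y)$ is a non-zero square. The eigenvalues of this graph, divided by $\frac12\sqrt p$, obey the semicircle law, as do those of the random graph $G(p,\frac12)$.
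\end{corollary}

The proof also settles the case of random polynomials.

\begin{corollary}\label{coro:random}
Fix $d\geqslant2$, and choose $f\in\bF_p[x,y]$ uniformly among the polynomials of degree at most $d$. Then the conclusion of Theorem \ref{thm:quarter} holds in probability. If $d$ is even and $f$ is chosen among the symmetric polynomials, the conclusion of Theorem \ref{thm:semi} holds in probability.
\end{corollary}

\subsection{Moments}
Put $\epsilon_m=(-1)^{m-1}$. Let $f_m=f(x_{m-1},x_m)$ for odd $m$ and $f_m=f(x_m,x_{m-1})$ for even $m$. We study the cyclic character sum
\[
M_k(x,p)=p^{-k/2}\sum_{\substack{x_1,\dots,x_{k-1}\in\bF_p\\ x_0=x_k=x}}\ \prod_{1\leqslant m\leqslant k}\chi^{\epsilon_m}(f_m).
\]
For even $k$ this is the entry of $(AA^*)^{k/2}$ at $(x,x)$. If $f$ is symmetric and $\chi=\phi$, it is the corresponding entry of $A^k$ for every $k$.

\begin{theorem}\label{thm:moment}
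Let $f\in\bZ[x,y]$ and $k\geqslant2$. Suppose that $f$ is of type I and $k$ is even, or that $f$ is of type II. For every non-trivial $\chi$ mod $p$, we have
\[
M_k(x,p)=c_k+O(p^{-1/2})
\]
for all but $O(1)$ values of $x\in\bF_p$, and $M_k(x,p)=O(1)$ for the others. In particular,
\[
\sum_{x\in\bF_p}M_k(x,p)=c_k\,p+O(p^{1/2}).
\]
The implied constants depend only on $f$ and $k$.
\end{theorem}

The main term comes from the $c_k$ linear subspaces on which the factors cancel in pairs. The task is to show that there is no other cohomology above the middle degree. This is done in three steps.

We first show that a class is determined by one number for each closed walk on the curve $f=0$. This localization is modelled on Libgober's work on complements of hypersurfaces \cite{Li94}. Next we look near infinity, where $f$ is nearly homogeneous, and find that these numbers are invariant under several copies of $\mathfrak{sl}_2$. The tool is the Stokes phenomenon for products of contours, as in Pham \cite{Ph83}. Finally, the branches of $f=0$ at infinity generate a non-commutative group. This splits each invariance relation into many smaller ones, which leave only $c_k$ independent solutions. The last step is analogous to the generation of free quantum groups by their subgroups; compare \cite{BCV17,Ch20}.

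\section{Preliminaries}

We use \cite{Di04} for constructible sheaves and vanishing cycles. In Sections 2--5, $f\in\bC[x,y]$ is of type I or II.

\subsection{Branches at infinity}
Since the slopes are distinct, we have
\[
f(x,y)=a_*\prod_{1\leqslant n\leqslant d}(y-g_n(x)),\qquad g_n(x)=\lambda_nx+O(1),
\]
where the $g_n$ are convergent Laurent series in $1/x$. We regard them as elements of the group of invertible germs at $\infty$, with composition written as a product. The roots of $f(\cdot,y)$ are the $g_n^{-1}(y)$. The \emph{multiplier} of a germ $\gamma$ is $\lambda(\gamma)=\lim_{x\to\infty}\gamma(x)/x$.

\begin{lemma}\label{lm:centralizer}
Suppose that $\lambda(\gamma)$ is not a root of unity. Then all non-zero powers of $\gamma$ have the same centralizer, and the multiplier is injective on it.
\end{lemma}

\begin{proof}
A formal change of variable takes $\gamma$ to $u\mapsto\lambda(\gamma)u$. Comparing coefficients, we see that a series commuting with a non-zero power of this map is linear.
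\end{proof}

Let $\Gamma$ be the group generated by the $g_i^{-1}g_j$ in type I, and by the $g_i$ in type II.

\begin{lemma}\label{lm:nonabelian}
If $d\geqslant3$, then $\Gamma$ is not abelian.
\end{lemma}

\begin{proof}
Form a graph by joining each $\gamma\in\Gamma$ to $g_1\gamma,\dots,g_d\gamma$. Its vertex set is the disjoint union of $\Gamma$ and $g_1\Gamma$ in type I, and is $\Gamma$ in type II. Let $L\subset\bC((1/x))$ be the field generated over $\bC$ by the vertices. The neighbours of a vertex $v$ are all the roots of $f(v,\cdot)$ or of $f(\cdot,v)$. Hence $L/\bC(x)$ is Galois, and its group acts faithfully on the graph, fixing the vertex $x$. Moreover, every vertex is integral over $\bC[x]$.

Suppose that $\Gamma$ is abelian. By Lemma \ref{lm:centralizer}, its elements are determined by their multipliers. The graph is then the nearest-neighbour graph on $\{v\in\bZ^d:\sum v_i\in\{0,1\}\}$ in type I, and on $\bZ^{d/2}$ in type II. Both graphs are vertex-transitive.

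In both graphs, an automorphism fixing $0$ and its neighbours also fixes the vertices at distance two. In the first graph, $e_i-e_j$ is the only neighbour of $e_i$ that lies on no hexagon containing the path $e_i,0,e_j$. In the second, $\pm e_i\pm e_j$ is the fourth corner of a square, and $\pm2e_i$ is the one remaining neighbour of $\pm e_i$. By induction such an automorphism is trivial. Thus $L/\bC(x)$ is finite.

The infinite group $\Gamma$ acts faithfully on $L$ by substitution, and fixes the place given by $L\subset\bC((1/x))$. So $L$ has genus zero. Since $\Gamma$ is abelian, we can write $L=\bC(u)$ with $u=x+O(1)$ and $u\circ\gamma=\lambda(\gamma)u$ for all $\gamma\in\Gamma$. By integrality, the finite set of poles of $x$ is stable under $\Gamma$, so it lies in $\{0,\infty\}$. The poles are simple, because the extension is Galois and the pole at $\infty$ is simple. At each pole the quotients $g_n/x$ tend to the $d$ slopes in some order. As $g_n\in g_1\Gamma$, it follows that
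\[
x=u+a+\frac cu,\qquad g_n=\lambda_nu+b+\frac{c'}{\lambda_nu}
\]
for some constants $a,b,c,c'$.

In type II we have $g_n\in\Gamma$, so $b=a$ and $c'=c$. This gives \eqref{eq:exception}, which is excluded. In type I, if $c\neq0$, then the numbers $c'/(c\lambda_n)$ are a permutation of the slopes. For $d\geqslant3$ this contradicts multiplicative independence. So $c=0$, and $c'=0$ by integrality. Then $f(x+a,y+b)$ is homogeneous, which is also excluded.
\end{proof}

\subsection{Varieties of chains}
Fix $\mu\in\bC^\times\setminus\{1\}$ and put $\mu_m=\mu^{\epsilon_m}$. For $x_0,y\in\bC$, let
\[
U_k(x_0,y)=\{(x_1,\dots,x_{k-1})\in\bC^{k-1}:f_1\cdots f_k\neq0\},\qquad x_k=y.
\]
Let $\cL$ be the pull-back, under $\prod f_m^{\epsilon_m}$, of the rank one local system on $\bC^\times$ with monodromy $\mu$. Homology and cohomology have coefficients in $\cL$ unless another sheaf is named.

\begin{lemma}\label{lm:vanishing}
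Fix any $x_0\in\bC$. Then $H^i_c(U_k(x_0,y))=0$ for $i>k$ and all $y$. Moreover, $H^k_c(U_k(x_0,y))=0$ for all but finitely many $y$.
\end{lemma}

\begin{proof}
These groups are the stalks of a constructible complex $\cG_k$ on the $y$-line. The assertion is clear for $k=1$. Assume it for $k$. The stalk of $\cG_{k+1}$ at $y$ is $R\Gamma_c(\bC,\cG_k\otimes\cL_y)$, where $\cL_y$ is the rank one sheaf attached to $f_{k+1}$, extended by zero.

In the spectral sequence with terms $H^a_c(\bC,\cH^b\cG_k\otimes\cL_y)$, nothing has total degree above $k+1$. The only possible term of degree $k+1$ is $H^2_c(\bC,\cH^{k-1}\cG_k\otimes\cL_y)$. For all but finitely many $y$, the polynomial $f_{k+1}$ has a simple root at which $\cH^{k-1}\cG_k$ is locally constant. The monodromy at this root is the scalar $\mu_{k+1}\neq1$, so this term vanishes.
\end{proof}

\subsection{Hankel contours}
A \emph{Hankel contour} along a ray comes in beside the ray, turns once about its origin, and leaves on the other side. We always equip it with a non-zero section of the local system under consideration.

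Let $\Omega\subset\bC$ be an open rectangle with horizontal and vertical sides, and let $\Omega^+$ be its part to the right of a vertical line. Remove finitely many punctures, none of them on this line. Take a rank one local system with non-trivial monodromy about each puncture. For a puncture $a\notin\Omega^+$ and a small $\theta>0$, let $\eta_a^\pm$ be a thin Hankel contour along $a+\ue^{\pm i\theta}\bR_{\geqslant0}$, ending in $\Omega^+$. We use the same section near $a$ for both signs.

\begin{lemma}\label{lm:stokes}
In homology relative to $\Omega^+$, we have
\[
\eta_a^-=\eta_a^++\sum_bs_{ab}\eta_b^+,
\]
where $b$ runs over the punctures on $a+\bR_{>0}$ outside $\Omega^+$. If $b$ is the first of them, then $s_{ab}\neq0$.
\end{lemma}

\begin{proof}
Since the monodromies are non-trivial, the homology is unchanged if chains are allowed to end at the punctures. Then $\eta_a^\pm$ is a non-zero multiple, the same for both signs, of the corresponding ray $r_a^\pm$. If there is no puncture $b$, then $r_a^+=r_a^-$. Otherwise, for the first one, $r_a^\pm=[a,b]+t_\pm r_b^\pm$, where $t_+$ and $t_-$ differ by the monodromy at $b$. Thus
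\[
r_a^--r_a^+=(t_--t_+)r_b^++t_-(r_b^--r_b^+),
\]
and the lemma follows by induction.
\end{proof}

We also need a local model. Let $k$ be even, and give $(\bC^\times)^k$ the local system with monodromies $\mu_1,\dots,\mu_k$. Put
\[
Z_t=\{u\in(\bC^\times)^k:u_1+\dots+u_k=t\}.
\]
Let $\eta$ be a Hankel contour along a ray from $0$. The product $\eta^k$ meets $Z_0$ in a compact set, so it defines an intersection class $\zeta\in H_{k-2}(Z_0)$.

\begin{lemma}\label{lm:model}
{\rm(i)} If $t\neq0$, then $H_{k-2}(Z_t)=0$.

{\rm(ii)} The space $H_{k-2}(Z_0)$ is one-dimensional, and is generated by $\zeta$.

{\rm(iii)} Pair the odd indices $m$ with the even indices $m'$ in any way. Then $\zeta$ has non-zero intersection number with $\{u_m+u_{m'}=0\text{ for all pairs}\}$, on which the local system is trivial.
\end{lemma}

\begin{proof}
For $t\neq0$, $Z_t$ is the complement of $k$ hyperplanes in general position in $\bC^{k-1}$. By Hattori \cite{Ha75}, it has the homotopy type of the $(k-1)$-skeleton of the $k$-torus. Its homology with non-trivial rank one coefficients is therefore one-dimensional and lies in degree $k-1$. This gives (i). The space $Z_0$ is the product of $\bC^\times$ and such a complement with $k-1$ in place of $k$. The monodromy on the first factor is $\prod\mu_m=1$, so $\dim H_{k-2}(Z_0)=1$.

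Up to sign, the number in (iii) is a product of $k/2$ intersection numbers of $\eta$ with its image under $u\mapsto-u$. These two contours cross twice, with opposite signs and with weights whose ratio is $\mu^{\pm1}$. Each factor is thus non-zero. This proves (iii), and shows that $\zeta\neq0$.
\end{proof}

By scaling, the lemma remains true inside any polydisc about $0$, provided that $|t|$ is small compared with its radius.

\section{Closed words}\label{sec:words}

Let $f$ and $k$ satisfy the conditions of Theorem \ref{thm:moment}, with complex coefficients allowed. Choose $x_0\in\bC$ transcendental over the field generated by the coefficients, with $|x_0|$ large in terms of $f$ and $k$. Put $U=U_k(x_0,x_0)$.

For a non-crossing pairing $\pi$ of $\{1,\dots,k\}$, let $\Lambda_\pi\subset U$ be defined by
\[
x_{m-1}=x_{m'},\qquad x_m=x_{m'-1}\qquad\text{for all pairs }m<m'\text{ of }\pi.
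\]
This is a dense open subset of an affine space of dimension $k/2$, and $\prod f_m^{\epsilon_m}=1$ on it. There are $c_k$ such pairings. The geometric form of Theorem \ref{thm:moment} is as follows.

\begin{proposition}\label{prop:main}
The restriction map $H^k_c(U)\to\bigoplus_\pi H^k_c(\Lambda_\pi)$ is an isomorphism.
\end{proposition}

By Poincar\'e duality we identify $H^k_c(U)$ with $H_{k-2}(U)$. Restriction to $\Lambda_\pi$ then becomes the intersection number with $\Lambda_\pi$.

A \emph{word} is a sequence $w=(w_1,\dots,w_k)$ of letters from $\{1,\dots,d\}$. Put
\begin{equation}\label{eq:Pm}
P_0=1,\qquad P_m=P_m(w)=g_{w_m}^{\epsilon_m}P_{m-1},
\end{equation}
and call $w$ \emph{closed} if $P_k=1$. Since $|x_0|$ is large, the solutions of $f_1=\dots=f_k=0$ with $x_k=x_0$ are exactly the points
\[
\mathbf x_w=(P_1(x_0),\dots,P_{k-1}(x_0)),\qquad w\text{ closed}.
\]
In type II, comparison of multipliers shows that there is no closed word of odd length.

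Near $\mathbf x_w$, the function $f_m$ is a unit times
\begin{equation}\label{eq:um}
u_m=P_m^{-1}(x_m)-P_{m-1}^{-1}(x_{m-1}),
\end{equation}
and these functions identify $U$ locally with $Z_0$. Let $B_w$ be a small ball about $\mathbf x_w$. By Lemma \ref{lm:model}, the space $H_w=H_{k-2}(U\cap B_w)$ is one-dimensional.

\begin{lemma}\label{lm:local}
The natural map $\bigoplus_{w\ \mathrm{closed}}H_w\to H_{k-2}(U)$ is surjective.
\end{lemma}

\begin{proof}
Keep $x_0$ fixed and let $x_k$ vary in a small disc $\Delta$ about $x_0$. Let $\cF$ be the extension by zero of $\cL$ to $(\bP^1)^{k-1}\times\Delta$. Let $\cF_0$ be its restriction to the fibre $x_k=x_0$, and let $\Phi$ be the cone of the map from $\cF_0$ to the nearby cycles. We claim that $\Phi$ is supported at the points $\mathbf x_w$.

Take any other point of the fibre. Let $j$ be the largest index for which $(x_{j-1},x_j)$ does not lie on the closure of the curve $f_j=0$ in $\bP^1\times\bP^1$. Up to constants, $f$ is monic in each variable. By descending induction, $x_k,\dots,x_j$ are therefore finite and transcendental over the field of coefficients. In particular, $\partial f_m/\partial x_{m-1}\neq0$ for $m>j$. So we may use
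\[
x_1,\dots,x_{j-1},\ f_{j+1},\dots,f_k,\ x_k
\]
as local coordinates. The function $f_j$ is a unit, or a unit times $x_{j-1}^d$ if $x_{j-1}=\infty$. In these coordinates $\cF$ is locally independent of $x_k$, which proves the claim.

By proper base change, for $y\neq x_0$ close to $x_0$ there is an exact sequence
\[
H^{k-1}((\bP^1)^{k-1},\Phi)\to H^k_c(U)\to H^k_c(U_k(x_0,y)).
\]
The last group vanishes by Lemma \ref{lm:vanishing}. By the claim, the first map factors through the cohomology of $\cF_0$ with supports in the points $\mathbf x_w$. In degree $k$ this cohomology is $\bigoplus_wH^k_c(U\cap B_w)=\bigoplus_wH_w$.
\end{proof}

This proves Proposition \ref{prop:main} for odd $k$. In the next two sections $k$ is even. For a linear form $\varphi$ on $H_{k-2}(U)$, let $\cS(\varphi)$ be the set of closed words $w$ such that $\varphi$ is non-zero on the image of $H_w$. By Lemma \ref{lm:local}, this set is non-empty if $\varphi\neq0$.

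\section{Relations at infinity}\label{sec:relations}

Let $\cA$ be the set of all logarithms of all the slopes. Choose a real linear form $h$ on $\bC$ which is injective on $\cA$ and satisfies $h(2\pi i)>0$. Write $\cA=\{a_n:n\in\bZ\}$ in increasing order of $h$, so that $a_{n+d}=a_n+2\pi i$. Renumber the slopes so that $\lambda_n=\ue^{a_n}$, and read letters mod $d$. In type II we have $\cA=-\cA$, and we arrange that $a_{1-n}=-a_n$. Then
\begin{equation}\label{eq:inverse}
g_{d+1-n}=g_n^{-1}\qquad\text{(type II)}.
\end{equation}

We call the numbers $\delta_n=a_{n+1}-a_n$ \emph{gaps}. They have period $d$ in $n$. The hypotheses on the slopes give the following.
\begin{itemize}
\item In type I, the gaps $\delta_0,\dots,\delta_{d-1}$ are linearly independent over $\bQ$.
\item In type II, $\delta_n=\delta_{-n}$, and $\delta_0,\dots,\delta_{d/2}$ are linearly independent over $\bQ$.
\end{itemize}
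In particular, \emph{no gap is a sum of two or more gaps}.

Fix a gap $\delta$. The pairs of letters $\{n,n+1\}$ with $\delta_n=\delta$ are disjoint. Let $\sigma_\delta$ be the permutation which exchanges the two letters of each such pair. A position $m$ of a word $w$ is \emph{active} if $w_m$ lies in one of these pairs. An odd active position is \emph{low} if its letter is $n$, and \emph{high} if its letter is $n+1$. For even positions the two names are reversed. We write $w^{(m)}$ for the word obtained by applying $\sigma_\delta$ at position $m$ only.

\begin{lemma}\label{lm:relation}
For each $\varphi$ and each gap $\delta$, there is a function $\xi$ on words, with support $\cS(\varphi)$, such that
\begin{equation}\label{eq:low}
\sum_{m\ \mathrm{low\ in}\ w}\xi(w^{(m)})=0\qquad\text{for every word }w.
\end{equation}
\end{lemma}

\begin{proof}
Choose $s$ with $\delta_s\neq\delta$, and represent the letters by $s+1,\dots,s+d$. Put $\cA_m=\epsilon_m\cA$ and $q_m(w)=\epsilon_ma_{w_m}\in\cA_m$. A position $m$ is low exactly when $q_m(w)+\delta\in\cA_m$, and this point is then $q_m(w^{(m)})$. The multiplier of $P_k(w)$ is $\exp(\sum_mq_m(w))$. Below, $\omega$ ranges over the finitely many elements of $2\pi i\bZ$ of the form $\sum_mq_m(w)$ or $\delta+\sum_mq_m(w)$.

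\smallskip
\emph{A product chart.} Take $R$ so that all $|q_m(w)/\delta|$ and $|\omega/\delta|$ are less than $R-1$. Put
\[
\Omega=\{z:-R<\mathrm{Re}(z/\delta)<3kR,\ |\mathrm{Im}(z/\delta)|<R\},\qquad
\Omega^+=\{z\in\Omega:\mathrm{Re}(z/\delta)>2kR\}.
\]
We may assume that their boundaries avoid $\pm\cA$. Let $X=\prod_m(\Omega\setminus\cA_m)$.

Fix a small $\rho>0$ and a smooth function $\psi$ which equals $1$ for $|z|\leqslant\rho$ and vanishes for $|z|\geqslant2\rho$. For $a=\epsilon_ma_n\in\cA_m$, put
\[
e_{m,a}(x)=\log\frac{g_n^{\epsilon_m}(x)}{\ue^ax}=O(1/|x|).
\]
Given $z\in\Omega^k$, define successively
\[
x_m=x_{m-1}\exp\Big(z_m+\sum_{a\in\cA_m}\psi(z_m-a)e_{m,a}(x_{m-1})\Big).
\]
For large $|x_0|$, the expression in brackets is a diffeomorphism in $z_m$, close to the identity. Hence $f_m=0$ if and only if $z_m\in\cA_m$. The pull-back of $\cL$ to $X$ is thus an external product, with monodromy $\mu_m$ about each puncture of the $m$-th factor. Moreover,
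\[
x_k=x_0\exp\big(z_1+\dots+z_k+E(z)\big),
\]
where $E\to0$ in $C^1(\Omega^k)$ as $|x_0|\to\infty$. On the polydisc of radius $\rho$ about $q(w)$, the map $z\mapsto(x_1,\dots,x_k)$ is biholomorphic onto its image, and $E$ is holomorphic.

The set $Y_\omega=\{z\in X:\sum z_m+E(z)=\omega\}$ is a co-oriented closed submanifold of real codimension two, and it maps to $U$. None of its points has a coordinate in $\Omega^+$. So we can take the product of $k$ one-dimensional cycles relative to $\Omega^+$, intersect it with $Y_\omega$, map the result to $U$, and apply $\varphi$. This defines a multilinear form $\Xi_\omega$ on the groups $H_1(\Omega\setminus\cA_m,\Omega^+\setminus\cA_m)$.

\smallskip
\emph{Values on Hankel contours.} We use the contours $\eta_a^\pm$ of Lemma \ref{lm:stokes}, in the coordinate $z/\delta$. We first fix $\theta$, then take the contours sufficiently thin, and then take $|x_0|$ large. Suppose that $b_m\in\cA_m$ and that $\sum b_m-\omega$ is a non-zero real multiple of $\delta$. The rays $\sum b_m+\delta\ue^{\pm i\theta}\bR_{\geqslant0}$ then miss $\omega$, so the products of contours miss $Y_\omega$. Hence
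\begin{equation}\label{eq:miss}
\Xi_\omega(\eta_{b_1}^+,\dots,\eta_{b_k}^+)=\Xi_\omega(\eta_{b_1}^-,\dots,\eta_{b_k}^-)=0.
\end{equation}

If $\omega=\sum q_m(w)$ lies in $2\pi i\bZ$, put
\[
\xi_0(w)=\Xi_\omega(\eta^+_{q_1(w)},\dots,\eta^+_{q_k(w)}).
\]
For all other words, none of which is closed, put $\xi_0(w)=0$. We claim that the support of $\xi_0$ is $\cS(\varphi)$.

In the first case, the product of contours meets $Y_\omega$ only very near $q=q(w)$. Write $z=q+v$ and $E(z)=E(q)+\sum v_mE_m(v)$, with small holomorphic functions $E_m$. In the coordinates $u_m=v_m(1+E_m(v))$, on the polydisc of radius $\rho/2$, the manifold $Y_\omega$ becomes $Z_t$ with $t=-E(q)$. Here $t=0$ exactly when $w$ is closed.

If $t\neq0$, the intersection class vanishes by Lemma \ref{lm:model}(i). If $t=0$, it is a non-zero multiple of $\zeta$, since scaling the $E_m$ down to zero deforms the change of coordinates to the identity while preserving the coordinate hyperplanes. In this case the class generates $H_w$. The claim follows.

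\smallskip
\emph{The relation.} Let $w$ be any word, and put $q_m=q_m(w)$ and $\omega=\delta+\sum q_m$. If $\omega\notin2\pi i\bZ$, then $\xi_0(w^{(m)})=0$ for every low $m$. Otherwise \eqref{eq:miss} gives
\[
\Xi_\omega(\eta^-_{q_1},\dots,\eta^-_{q_k})=0.
\]
Expand each argument by Lemma \ref{lm:stokes}. By \eqref{eq:miss}, only the terms $(\eta^+_{b_1},\dots,\eta^+_{b_k})$ with $\sum(b_m-q_m)=\delta$ survive. Each non-zero difference $b_m-q_m$ is a positive multiple of $\delta$, so $h$ is positive on it and it is a sum of gaps. Therefore exactly one difference is non-zero. It equals $\delta$, and $b_m$ is the first puncture after $q_m$ on the ray. In all cases we obtain
\[
\sum_{m\ \mathrm{low\ in}\ w}s_m(w_m)\xi_0(w^{(m)})=0,
\]
with non-zero constants $s_m(n)$ depending only on the position and the letter. The function
\[
\xi(w)=\xi_0(w)\prod_{m\ \mathrm{high\ in}\ w}s_m(\sigma_\delta w_m)
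\]
has the required properties.
\end{proof}

\begin{lemma}\label{lm:weyl}
The set $\cS(\varphi)$ is stable under applying $\sigma_\delta$ to all letters of a word. The function $\xi$ of Lemma \ref{lm:relation} also satisfies
\begin{equation}\label{eq:high}
\sum_{m\ \mathrm{high\ in}\ w}\xi(w^{(m)})=0\qquad\text{for every word }w.
\end{equation}
\end{lemma}

\begin{proof}
For a closed word put $\nu_n=\sum_{w_m=n}\epsilon_m$. Then $\sum\nu_n=0$ and $\prod\lambda_n^{\nu_n}=1$. Hence $\nu_n=0$ in type I, and $\nu_n=\nu_{d+1-n}$ in type II. The number of high positions minus the number of low positions is $\sum_{\delta_n=\delta}(\nu_{n+1}-\nu_n)$, which is zero in both cases. Now apply Lemma \ref{lm:sl2}(i) to each set of words obtained from a given one by changes $w\mapsto w^{(m)}$ at active positions.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}

Order the letters by preference. At odd positions we prefer the larger letter in $\{1,\dots,d\}$, and at even positions the smaller. For $\varphi\neq0$, the \emph{leading word} of $\varphi$ is the first word of $\cS(\varphi)$ in the resulting lexicographic order. By Lemma \ref{lm:local} and Gaussian elimination, the number of distinct leading words equals $\dim H_{k-2}(U)$.

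The letter $d$ at an odd position and the letter $1$ at an even position are called \emph{up steps}. The letter $1$ at an odd position and the letter $d$ at an even position are \emph{down steps}. A \emph{Dyck word} consists of $k/2$ up steps and $k/2$ down steps, with no initial segment containing more down steps than up steps. There are $c_k$ Dyck words.

\subsection{The lower bound}
Let $\varphi_\pi$ be the intersection number with $\Lambda_\pi$. If $w\in\cS(\varphi_\pi)$, then $\mathbf x_w$ lies in the closure of $\Lambda_\pi$. This forces $w_m=w_{m'}$ for every pair of $\pi$. The first word with this property is the Dyck word $w_\pi$ whose up steps are at the smaller elements of the pairs.

This word is closed. In the coordinates \eqref{eq:um} at $\mathbf x_{w_\pi}$, the variety $\Lambda_\pi$ is given by the equations $u_m+u_{m'}=0$. By Lemma \ref{lm:model}(iii), $w_\pi$ is the leading word of $\varphi_\pi$. The words $w_\pi$ are distinct, so the $c_k$ forms $\varphi_\pi$ are linearly independent. It remains to prove that every leading word is a Dyck word.

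\subsection{Splitting the relations}
Let $W$ be the permutation group generated by all the $\sigma_\delta$. In type I it is the full symmetric group. In type II it commutes with $n\mapsto d+1-n$, and its elements induce all permutations of $\{d/2+1,\dots,d\}$.

Consider the families $G_n=(g_{\sigma n})_{\sigma\in W}$, multiplied componentwise. For the rest of this section, define $P_m(w)$ by \eqref{eq:Pm} with $G_n$ in place of $g_n$. By Lemma \ref{lm:weyl}, we still have
\begin{equation}\label{eq:closed}
P_k(w)=1\qquad\text{for all }w\in\cS(\varphi).
\end{equation}

Fix a gap $\delta$. At an active position $m$, let $\gamma_-$ and $\gamma_+$ be the values of $G_n^{\epsilon_m}$ for the low and the high letter of the relevant pair. We define the \emph{label} of this position to be
\[
\ell_m=P_{m-1}^{-1}\gamma_-^{-1}\gamma_+P_{m-1}.
\]
If $\delta\neq\delta_0$, the high letter of each pair is the preferred one. If $\delta=\delta_0$, the only pair is $\{d,1\}$, and the low letter is the preferred one.

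\begin{lemma}\label{lm:ballot}
Let $w$ be a leading word. Fix a gap $\delta$ and a label $\ell$, and let $M$ be the set of active positions of $w$ with label $\ell$. In every initial segment of $M$, at least half of the positions carry the preferred letter of their pair.
\end{lemma}

\begin{proof}
Changing position $m$ from low to high multiplies $P_m,\dots,P_k$ on the right by $\ell_m$. It leaves the labels up to position $m$ unchanged, and conjugates the later ones by $\ell_m$. Thus changes at positions in $M$ do not alter the set of positions with label $\ell$.

Let $Q$ be the set of $2^{|M|}$ words obtained from $w$ by such changes. If $v\in Q$ has $j$ more high positions than $w$, then $P_k(v)=\ell^j$. Suppose that $j=-1$ and that $m$ is any low position of $v$. Then $P_k(v^{(m)})=\ell^{-1}\ell_m(v)$. By \eqref{eq:closed}, $\xi(v^{(m)})=0$ unless $m\in M$. So \eqref{eq:low} for $v$ involves only positions in $M$. The same holds for \eqref{eq:high} when $j=1$.

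The restriction of $\xi$ to the words of $Q$ with $j=0$ therefore satisfies the hypothesis of Lemma \ref{lm:sl2}(ii). The first word in its support is $w$, and the lemma follows.
\end{proof}

\subsection{The upper bound}
Let $w$ be a leading word, and take its longest initial segment consisting of up and down steps. The \emph{height} after a step is the number of up steps so far minus the number of down steps. Put $\tau=G_1^{-1}G_d$. Within this segment, $P_m=\tau^j$ at height $2j$, and $P_m=G_d\tau^j$ at height $2j+1$.

For the gap $\delta_0$, every position of the segment is active and has label $\tau^{-1}$. By Lemma \ref{lm:ballot}, the height is never negative. If the segment is all of $w$, its final height is zero by \eqref{eq:closed}, since $\tau$ has infinite order. Then $w$ is a Dyck word.

Suppose instead that the segment ends at height $e$ and is followed, at position $m$, by a letter $n$ with $2\leqslant n\leqslant d-1$. In particular $d\geqslant3$.

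We compute the labels of the segment for the gaps other than $\delta_0$. A step between heights $2j$ and $2j+1$ has letter $d$, and is active only for $\delta_{d-1}$. A step between heights $2j-1$ and $2j$ has letter $1$, and is active only for $\delta_1$. In both cases the up step is preferred and the down step is not. The label of a step between heights $b$ and $b+1$ does not depend on its direction. It equals $\kappa_b$, where
\[
\kappa_{2j}=\tau^{-j}G_{d-1}^{-1}G_d\tau^j,\qquad
\kappa_{2j-1}=\tau^{-j}G_1^{-1}G_2\tau^j.
\]
Between heights $b$ and $b+1$, the segment has one more up step than down steps if $0\leqslant b<e$, and equally many otherwise.

Take $\delta=\delta_n$ if $m$ is odd, and $\delta=\delta_{n-1}$ if $m$ is even. Then $\delta\neq\delta_0$, and position $m$ is active and does not carry the preferred letter of its pair. By Lemma \ref{lm:ballot}, there is some $b<e$ such that the steps between $b$ and $b+1$ are active for $\delta$ and $\kappa_b=\ell_m$. In particular, $\delta\in\{\delta_1,\delta_{d-1}\}$. This forces $n=d-1$ if $m$ is odd, and $n=2$ if $m$ is even. In either case $\ell_m=\kappa_e$. We have shown that
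\begin{equation}\label{eq:kappa}
\kappa_b=\kappa_e\qquad\text{for some }b<e.
\end{equation}

In type I we have $\delta_1\neq\delta_{d-1}$, so $b\equiv e\pmod 2$. By \eqref{eq:kappa}, a non-zero power of $G_1^{-1}G_d$ commutes with $G_{d-1}^{-1}G_d$ or with $G_1^{-1}G_2$. Apply Lemma \ref{lm:centralizer} in each component, and recall that $W$ is the symmetric group. We find that the $g_i^{-1}g_d$ commute with one another, or that the $g_1^{-1}g_i$ do. So $\Gamma$ is abelian.

In type II, \eqref{eq:inverse} gives $\tau=G_d^2$ and $\kappa_b=G_d^{-b}(G_{d-1}^{-1}G_d)G_d^b$ for all $b$. By \eqref{eq:kappa}, a non-zero power of $G_d$ commutes with $G_{d-1}$. By Lemma \ref{lm:centralizer}, the germs $g_{d/2+1},\dots,g_d$ commute with one another. Again $\Gamma$ is abelian.

Both conclusions contradict Lemma \ref{lm:nonabelian}. Hence every leading word is a Dyck word, and Proposition \ref{prop:main} is proved.

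\section{Proof of Theorem \ref{thm:moment}}\label{sec:arithmetic}

We still allow complex coefficients. Let $R$ be the ring that they generate, and let $x_0$ be as in Section \ref{sec:words}. Then $R[x_0]$ is a polynomial ring over $R$.

Over its field of fractions, choose smooth compactifications of $U$ and of the $\Lambda_\pi$ with normal crossings boundary. For a suitable non-zero $N\in R[x_0]$, the scheme $S=\mathrm{Spec}\,R[x_0,1/N]$ is regular, and these compactifications extend to smooth proper $S$-schemes with relative normal crossings boundary. The element $N$ does not depend on any character.

Let $n\geqslant2$ and let $\ell$ be a prime. Let $S_n$ be obtained from $S$ by inverting $n\ell$ and adjoining a primitive $n$-th root of unity. Over $S_n$, a Kummer sheaf of order $n$ attached to $\prod f_m^{\epsilon_m}$ is lisse, and is tamely ramified along the boundary. Its higher direct images with compact support, from $U$ and from each $\Lambda_\pi$, are therefore lisse on $S_n$ and commute with base change (see \cite[4.7.1]{Ka80}). Every component of $S_n$ has a complex point above the given embedding of $R[x_0]$. At that point the Kummer sheaf is $\cL$, for some $\mu\neq1$. Hence Lemma \ref{lm:vanishing} for $i>k$ and Proposition \ref{prop:main} hold in every geometric fibre. The Betti numbers are bounded independently of $n$, because $U$ has the homotopy type of a finite complex.

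Now take a homomorphism $R\to\bF_p$, an element $x\in\bF_p$ with $N(x)\neq0$, and a non-trivial character $\chi$. In the corresponding fibre, $H^i_c=0$ for $i>k$. The group $H^k_c$ is zero for odd $k$. For even $k$ it is isomorphic, as a Frobenius module, to $\overline{\bQ}_\ell(-k/2)^{c_k}$, since each $\Lambda_\pi$ is geometrically irreducible of dimension $k/2$ and $\prod f_m^{\epsilon_m}=1$ on it. By Deligne \cite[Th\'eor\`eme 3.3.1]{De80}, the Frobenius eigenvalues on $H^i_c$ have modulus at most $p^{i/2}$. The trace formula gives
\begin{equation}\label{eq:pointwise}
M_k(x,p)=c_k+O(p^{-1/2})\qquad\text{whenever }N(x)\neq0.
\end{equation}

Finally let $R=\bZ$. We may assume that $p$ is large. The $O(1)$ roots of $N$ mod $p$ are then reductions of its finitely many algebraic roots. Lemma \ref{lm:vanishing} holds for every $x_0$, so we can repeat the specialization argument for each of these algebraic values. This gives $H^i_c=0$ for $i>k$, with bounded Betti numbers. Hence $M_k(x,p)=O(1)$ at the remaining points, and Theorem \ref{thm:moment} follows.

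\section{Proof of Theorems \ref{thm:quarter} and \ref{thm:semi} and the corollaries}

The semicircle measure is determined by its moments, so convergence of moments to the $c_k$ implies weak convergence.

In Theorem \ref{thm:quarter}, let $s_1,\dots,s_p$ be the singular values of $A$. The uniform measure on $\pm s_1,\dots,\pm s_p$ has odd moments zero. Its even moments $p^{-1}\tr(AA^*)^{k/2}$ tend to $c_k$ by Theorem \ref{thm:moment}. So it converges to the semicircle measure, and Theorem \ref{thm:quarter} follows on taking absolute values. In Theorem \ref{thm:semi} we have $p^{-1}\tr A^k\to c_k$ for every $k$, the case $k=1$ being trivial. This proves Theorem \ref{thm:semi}.

The adjacency matrix in Corollary \ref{coro:graph} is the sum of $\frac12\sqrt p\,A_{f,\phi}$, a matrix of rank one, and a symmetric matrix with $O(d)$ bounded non-zero entries in each row. The last matrix has norm $O(d)$. The corollary follows from interlacing and Weyl's inequalities.

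For Corollary \ref{coro:random}, take $f$ with algebraically independent coefficients, subject to symmetry in the second case. This polynomial is of type I or II respectively. The non-zero integer polynomial $N$ vanishes mod $p$ at a proportion $O(1/p)$ of the points. So, for each $k$, \eqref{eq:pointwise} holds for all but a proportion $O(1/p)$ of the pairs $(f,x)$ over $\bF_p$. Thus, for a random pair, the spectral measure of $(AA^*)^{1/2}$, respectively of $A$, at the $x$-th basis vector converges in probability to the required law. The empirical spectral measure is the average of these measures over $x$, and the corollary follows.

\section{Concluding remarks}

\subsection{Multiplicatively dependent slopes}
Some condition on the slopes is necessary. If $f=x^2-4y^2+1$, the rows of $A$ indexed by $x$ and $-x$ coincide, so about half of the singular values vanish. The form $x^2-4y^2$ behind Xi's arcsine law has the same slopes, whose ratio is $-1$. We have not classified the laws that occur for dependent slopes. Nor have we treated the polynomials \eqref{eq:exception} with $d\geqslant4$ and $c\neq0$.

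\subsection{The edge of the spectrum}
Theorem \ref{thm:quarter} shows that $\|A_{f,\chi}\|\geqslant2-o(1)$, and that all but $o(p)$ singular values are at most $2+o(1)$. It does not exclude a small number of larger ones. To do so by the method of moments, one would need sharp estimates with $k$ growing faster than $\log p$, and our argument does not provide them.

\appendix

\section{Invariants of $\mathrm{SL}_2$}

Let $M$ be a finite ordered set. For $v\in\{0,1\}^M$, let $v^{(m)}$ be obtained by changing the entry at $m$. For a function $\xi$ on $\{0,1\}^M$, put
\[
(D_0\xi)(v)=\sum_{v_m=0}\xi(v^{(m)}),\qquad (D_1\xi)(v)=\sum_{v_m=1}\xi(v^{(m)}).
\]

\begin{lemma}\label{lm:sl2}
{\rm(i)} Suppose that $D_0\xi=0$ and that $\xi$ is supported on words with equally many zeros and ones. Then $D_1\xi=0$, and the support of $\xi$ is stable under exchanging $0$ and $1$.

{\rm(ii)} Suppose that $\xi\neq0$ and $D_0\xi=D_1\xi=0$. Declare either symbol to be preferred, and let $v$ be the lexicographically first word in the support of $\xi$. Then the preferred symbol occupies at least half of every initial segment of $v$.
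\end{lemma}

\begin{proof}
The operators $D_0$ and $D_1$ are the two root vectors of $\mathfrak{sl}_2$ acting on $(\bC^2)^{\otimes M}$. A vector of weight zero killed by one of them is invariant under $\mathrm{SL}_2$. The Weyl element exchanges the two basis vectors of $\bC^2$ up to sign. This proves (i).

In (ii), $\xi$ is again invariant. By the theorem of Rumer, Teller and Weyl \cite{RTW32}, the invariants have a basis indexed by the non-crossing pairings of $M$. Each basis vector is the product, over the pairs, of $e_0\otimes e_1-e_1\otimes e_0$. The first word in its support has the preferred symbol at the smaller element of each pair. These words are distinct and have the stated property. The first word of any non-zero linear combination is therefore one of them.
\end{proof}

\begin{thebibliography}{FFKW25}

\bibitem[BCV17]{BCV17} M. Brannan, B. Collins and R. Vergnioux, The Connes embedding property for quantum group von Neumann algebras, \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017).

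\bibitem[Ch20]{Ch20} A. Chirvasitu, Topological generation results for free unitary and orthogonal groups, \emph{Internat. J. Math.} \textbf{31} (2020).

\bibitem[De80]{De80} P. Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} \textbf{52} (1980), 137--252.

\bibitem[Di04]{Di04} A. Dimca, \emph{Sheaves in Topology}, Universitext, Springer, 2004.

\bibitem[FFK21]{FFK21} A. Forey, J. Fres\'an and E. Kowalski, Arithmetic Fourier transforms over finite fields: generic vanishing, convolution, and equidistribution, arXiv:2109.11961.

\bibitem[FFKW25]{FFKW25} A. Forey, J. Fres\'an, E. Kowalski and Y. Wigderson, Spectrally indistinguishable pseudorandom graphs, preprint, 2025.

\bibitem[Ha75]{Ha75} A. Hattori, Topology of $\bC^n$ minus a finite number of affine hyperplanes in general position, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{22} (1975), 205--219.

\bibitem[Ka80]{Ka80} N. M. Katz, \emph{Sommes exponentielles}, Ast\'erisque \textbf{79}, Soc. Math. France, 1980.

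\bibitem[Ka12]{Ka12} N. M. Katz, \emph{Convolution and Equidistribution: Sato--Tate Theorems for Finite-Field Mellin Transforms}, Ann. of Math. Studies \textbf{180}, Princeton Univ. Press, 2012.

\bibitem[KYY24]{KYY24} S. Kim, C. H. Yip and S. Yoo, Paley-like quasi-random graphs arising from polynomials, preprint, 2024.

\bibitem[Ku23]{Ku23} D. Kunisky, Spectral pseudorandomness and the road to improved clique number bounds for Paley graphs, preprint, 2023.

\bibitem[Li94]{Li94} A. Libgober, Homotopy groups of the complements to singular hypersurfaces, II, \emph{Ann. of Math.} \textbf{139} (1994), 117--144.

\bibitem[Ph83]{Ph83} F. Pham, Vanishing homologies and the $n$ variable saddlepoint method, \emph{Proc. Sympos. Pure Math.} \textbf{40}, Part 2 (1983), 319--333.

\bibitem[RTW32]{RTW32} G. Rumer, E. Teller and H. Weyl, Eine f\"ur die Valenztheorie geeignete Basis der bin\"aren Vektorinvarianten, \emph{Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl.} (1932), 499--504.

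\bibitem[Wi55]{Wi55} E. P. Wigner, Characteristic vectors of bordered matrices with infinite dimensions, \emph{Ann. of Math.} \textbf{62} (1955), 548--564.

\bibitem[Xi21]{Xi21} P. Xi, Moments and equidistributions of multiplicative analogues of Kloosterman sums, arXiv:2105.15051.

\end{thebibliography}

\end{document}
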